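# The Dimension of Planar Posets Is NP-Hard to Compute

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dimension of *planar posets*, that is, partial orders whose Hasse diagram can be drawn without crossings. We prove that, for every fixed $k\ge 14$, it is NP-complete to decide whether a planar poset has dimension at most $k$. The complexity of computing the dimension of planar posets was open, and a constant-factor approximation algorithm was found only recently [Blake et al., 2026]. Our result holds for posets of bounded height and bounded degree, and it rules out a polynomial-time approximation scheme unless P = NP. The proof transfers to linear extensions a forcing technique that Binucci et al. devised for upward book embeddings.

## 1 Introduction

A *realizer* of a finite poset $P$ is a family of linear extensions whose intersection is $P$. The *dimension* $\dim(P)$ is the minimum size of a realizer [DM41]. A *diagram* of $P$ is a drawing of its cover graph in which every edge rises from the smaller element to the larger one. A poset is *planar* if it has a diagram without crossings.

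**Complexity of the dimension.** Posets of dimension at most two can be recognized in polynomial time. Yannakakis [Yan82] proved that testing $\dim(P)\le k$ is NP-complete for every fixed $k\ge3$. Felsner, Mustață, and Pergel [FMP17] showed that testing $\dim(P)\le 3$ remains NP-complete at height two. Their reduction starts from planar satisfiability, but its gadgets rely on crossing edges. For general $n$-element posets, no polynomial-time $n^{1-\varepsilon}$-approximation exists unless NP = ZPP [CLN13].

**Dimension of planar posets.** A planar poset has dimension at most two if it has both a least and a greatest element [BFR72], and at most three if it has one of them [TM77]. Kelly [Kel81] constructed planar posets of arbitrarily large dimension. Their height must grow as well, since the dimension of a planar poset of height $h$ is $O(h)$ [JMW17].

Blake, Hodor, Micek, Seweryn, and Trotter [BHM+26] proved that the dimension of a planar poset is at most $96\,\mathrm{se}(P)+672$, where $\mathrm{se}(P)$ is the order of its largest standard example. They also gave a polynomial-time constant-factor approximation algorithm. They note that the complexity of computing the dimension of planar posets remains open.

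**Contribution.** We settle this question.

- For every fixed $k\ge14$, testing whether a planar poset has dimension at most $k$ is NP-complete (Theorem 1). This holds even if a planar diagram is given, the height is $O(k)$, and the cover graph has maximum degree at most nine.
- Approximating the dimension of planar posets within a factor smaller than $15/14$ is NP-hard (Corollary 1). Unless P = NP, the algorithm of [BHM+26] therefore cannot be improved to an approximation scheme.

The fixed values $3\le k\le 13$ are not covered.

Our starting point is the hardness proof for upward $k$-page book embeddings by Binucci, Da Lozzo, Di Giacomo, Didimo, Mchedlidze, and Patrignani [BDD+19]. There, a bundle of $k-1$ mutually conflicting edges leaves a single page to a *channel*, and a sequence of channels carries information through the instance. We replace pages by linear extensions and edges by incomparable pairs, and we use Kelly's poset as a planar bundle. As in [Yan82], linear extensions play the role of colors.

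Two further ingredients are needed. Section 3 gives a planar gadget in which two sequences of channels cross. Section 4 shows how to reverse all the remaining incomparable pairs without any additional linear extension. Proofs omitted from the main text are given in full in the Appendix.

## 2 Preliminaries

We write $u\parallel v$ if $u$ and $v$ are incomparable, and we use $\prec$ for the order in a linear extension. An order *reverses* the pair $(u,v)$ if it puts $v$ before $u$. A family of linear extensions is a realizer if and only if every ordered incomparable pair is reversed by one of its members. Two incomparable pairs $(u,v)$ and $(u',v')$ *conflict* if $u\le v'$ and $u'\le v$. No linear extension reverses two conflicting pairs.

If a digraph has a crossing-free drawing in which all edges rise, then its reachability order is a planar poset: it suffices to erase the transitive edges. We also use two standard facts (see [Tro92]).

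**Property 1.** *Every linear extension of a subposet of $Q$ is the restriction of a linear extension of $Q$.*

**Property 2 (Hiraguchi).** *For every chain $C$ of $Q$ there is a linear extension in which each element of $C$ follows all elements incomparable with it. We call such an extension $C$-high.*

A *wiring* is a sequence of lists of *wires*, each read from bottom to top. The first list is empty. Each further list is obtained from the previous one by a *move*, which inserts a new wire, deletes a wire, swaps two consecutive wires, or does nothing. One may picture the wires as curves running from left to right. In the *crossing graph*, two wires are adjacent if they are swapped at least once.

The next lemma is a variant of the hardness of coloring intersection graphs of curves [EET76].

**Lemma 1.** *For every fixed $k\ge3$, it is NP-complete to decide whether the crossing graph of a wiring is $k$-colorable.*

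## 3 Encoding a Wiring in a Planar Poset

Fix $k\ge14$. We define the building blocks of the reduction one at a time and then assemble them along a wiring.

**Forcing blocks.** The *block* $K$ is Kelly's poset [Kel81], in the following form. Its elements are these subsets of $\{0,\dots,k-1\}$, ordered by inclusion:

- the singletons and their complements;
- the intervals $\{0,\dots,i-1\}$ and $\{i,\dots,k-1\}$, for $1\le i\le k-1$.

Let $x=\{0\}$ and $y=\{1,\dots,k-1\}$. The *interior* $I=K\setminus\{x,y\}$ splits into the family $U$ of sets containing $0$, which are above $x$, and the family $V$ of the other sets, which are below $y$.

An *$i$-order* is a linear extension of $K$ in which the sets avoiding $i$ precede the sets containing $i$. For $i\neq0$ we also require that it start with $x$ and end with $y$. Such orders exist for all $i$, and a $0$-order has the form $V\,y\,x\,U$.

**Lemma 2.** *The block has the following properties.*

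- **B1** *If $k$ linear extensions realize a poset containing $K$, then exactly one of them reverses $(x,y)$.*
- **B2** *Choosing one $i$-order for each $i$ gives a realizer of $K$.*
- **B3** *$K$ has a straight-line planar diagram in which $x$ is the unique lowest point, $y$ is the unique highest point, and the two lie on a vertical line.*

**Pieces.** A *piece* is a digraph in which some edges are marked as *channels*. Each channel will later be replaced by a block. A *plain piece* consists of one channel $(x,y)$, which is both its left and its right *terminal*.

A *crossing* has fourteen vertices: $g,h,p,m,q,s,r$ and a starred copy of each, with the convention $u^{**}=u$. Its unmarked edges are
$$p\to q,\quad m\to q,\quad m\to r^*,\quad h\to s,\quad s\to r,\quad s\to r^*,\quad g\to r,$$
together with the edge $v^*\to u^*$ for each edge $u\to v$ in this list. It has seven channels, shared between two wires:

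- The *falling* wire has $e_1=(p,r^*)$, $e_2=(q,s)$, $e_3=(s^*,q^*)$, and $e_4=(r,p^*)$. Its left terminal is $e_1$ and its right terminal is $e_4$.
- The *rising* wire has $f_1=(g,h)$, $f_2=(r,r^*)$, and $f_3=(h^*,g^*)$. Its left terminal is $f_1$ and its right terminal is $f_3$.

We draw the crossing with straight edges, using the following coordinates and placing each $u^*$ at $-u$.

| $g$ | $h$ | $p$ | $m$ | $q$ | $s$ | $r$ |
|---|---|---|---|---|---|---|
| $(-6,-11)$ | $(-6,-10)$ | $(-6,-9)$ | $(-5,-6)$ | $(-2,-5)$ | $(0,-3)$ | $(6,-1)$ |

**Wired posets.** Given a wiring, discard the wires that are never swapped, and insert $30$ idle moves after every move. Each move now defines a *column* of pieces. A swap contributes a crossing, whose falling wire is the one that moves down. Every other wire contributes a plain piece, provided that the column lies between its first and its last swap.

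Consider two consecutive pieces on a wire. Let $(x,y)$ be the wire's right terminal in the first piece and $(x',y')$ its left terminal in the second. We join the pieces by a *link* $(a,b)$, which consists of two new vertices and the edges
$$a\to x,\qquad a\to x',\qquad y\to b,\qquad y'\to b.$$
The resulting digraph is the *skeleton* $D$.

Finally, replace each channel $e=(x,y)$ by a copy of the diagram of $K$, and denote the parts of its interior by $I(e)=U(e)\cup V(e)$. The *wired poset* $P$ is the reachability order of this digraph. From now on, a piece includes the interiors of its blocks. Its *closure* also includes the elements of its incident links.

**Lemma 3.** *The skeleton $D$ is acyclic and the poset $P$ is planar. The height of $P$ is $O(k)$ and its cover graph has maximum degree at most nine. A planar diagram of $P$ can be computed in polynomial time.*

No directed path passes through a link element, and no path inside a block leads from $x$ to $y$. Hence the order of $P$ on the fourteen vertices of a crossing is generated by its unmarked edges. Among these vertices, the following table lists those strictly above a given one.

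| $p$ | $q$ | $m$ | $g$ | $r$ |
|---|---|---|---|---|
| $q$ | none | $q,r^*,s^*,h^*,g^*$ | $r,s^*,h^*,m^*$ | $s^*,h^*,m^*$ |

By the table, the symmetry $*$, and the acyclicity of $D$, the following pairs are incomparable in $P$: all channels, all links, and the pairs $(m,m^*)$, $(g,r^*)$, $(r,g^*)$ of each crossing. In particular, every block is a subposet of $P$.

**Lemma 4.** *If $\dim(P)\le k$, then the crossing graph is $k$-colorable.*

*Proof.* Take a realizer with $k$ members, repeating one if necessary. By B1, each channel is reversed by exactly one member, which we call its color. An extension that reverses a link reverses both of its terminals, so these have the same color.

Now consider a crossing.

- If $r^*\prec p$, then $s\prec r^*\prec p\prec q$. So $e_1$ and $e_2$ have the same color. Symmetrically, so do $e_4$ and $e_3$.
- Some extension has $r^*\prec g$. In it $h\prec r^*\prec g\prec r$, so $f_1$ and $f_2$ have the same color. Symmetrically, so do $f_3$ and $f_2$.
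- Some extension has $m^*\prec m$. In it $s$, $q^*$, and $r$ precede $m^*$, while $q$, $s^*$, and $r^*$ follow $m$. Thus it reverses $e_2$ and $e_3$, but not $f_2$.

Hence all channels of a wire have the same color, and wires that cross have different colors. ∎

## 4 Building a Realizer from a Coloring

Fix a proper coloring of the wires with colors $1,\dots,k$. Channels and links inherit the color of their wire, and each piece has the colors of its one or two wires. We construct one linear extension $L_c$ for each color $c$.

Let $\overline P$ be the poset generated by $P$ and the relations $x<I(e)<y$, for all channels $e=(x,y)$. It arises from the acyclic digraph $D$ by subdividing each channel with one vertex and substituting the interior for that vertex. We call an incomparable pair $(u,v)$ of $P$:

- *internal*, if $u$ and $v$ lie in a common block;
- *guarded*, if it is not internal and $u<v$ in $\overline P$;
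- *free*, otherwise.

Link elements are minimal or maximal in $\overline P$, so two elements comparable in $\overline P$ lie in a common closure. We handle internal and guarded pairs piece by piece, and we treat the free pairs afterwards.

**Local orders.** For each channel $e$, choose a bijection from the colors to $\{0,\dots,k-1\}$ that maps the color of $e$ to $0$. Let $M_{e,c}$ be an $i$-order of the block of $e$, where $i$ is the image of $c$. In an order built for color $c$, the sets $I(e)$, $U(e)$, and $V(e)$ are always listed as in $M_{e,c}$.

For each color $c$ and each piece, we define a *local order* on the closure of the piece.

(i) If the piece does not have color $c$, the local order is that of $\overline P$, with each interior ordered by $M_{e,c}$.

(ii) If it is a plain piece of color $c$, with channel $e=(x,y)$ and links $(a,b)$ and $(a',b')$, the local order is
$$V(e)<y<\{b,b'\}<\{a,a'\}<x<U(e).$$
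Here $b,b'$ are left incomparable, and so are $a,a'$.

(iii) If it is a crossing whose falling wire has color $c$, the local order is the linear order
$$\begin{aligned}W_F={}&V(e_3)\;q^*\;V(e_4)\;p^*\;\big|\\ &g\;I(f_1)\;h\;V(e_2)\;s\;r\;U(e_4)\;m^*\;I(f_2)\;m\;V(e_1)\;r^*\;s^*\;U(e_3)\;h^*\;I(f_3)\;g^*\;\big|\\ &p\;U(e_1)\;q\;U(e_2).\end{aligned}$$
If its rising wire has color $c$, the local order is
$$\begin{aligned}W_R={}&V(f_3)\;V(f_2)\;V(f_1)\;p\;I(e_1)\;m\;q\;I(e_2)\;h\;s\;r^*\;g^*\;\big|\\ &g\;r\;s^*\;h^*\;I(e_3)\;q^*\;m^*\;I(e_4)\;p^*\;U(f_3)\;U(f_2)\;U(f_1).\end{aligned}$$
The bars only serve for later reference. For each link $(a,b)$ attached to a terminal $(x,y)$, we insert $a$ directly before $x$ and $b$ directly after $y$. If two link elements fall in the same gap, the one of type $b$ goes first.

**Lemma 5.** *The local orders have the following properties.*

- **O1** *A local order of color $c$ respects all edges of $P$ in its closure, and it induces $M_{e,c}$ on each block there.*
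- **O2** *A local order of color $c$ puts $b$ before $a$ for each incident link $(a,b)$ of color $c$, and $a$ before $b$ for every other incident link.*
- **O3** *Every guarded pair is reversed by some local order.*

**Merging the local orders.** Consider the graph whose nodes are the pieces and the links, each link being adjacent to its two pieces. The *distance* between two elements of $P$ is the distance between their nodes. The *depth* of an element is its distance from the nearest crossing. Because of the idle moves, distinct crossings are at distance at least $62$.

Let $P_c$ be the transitive closure of the union of all local orders of color $c$.

**Lemma 6.** *$P_c$ is a partial order with the following properties.*

- **C1** *Elements comparable in $P_c$ are at distance at most $10$.*
- **C2** *If no piece within distance $11$ of a set $X$ has color $c$, then $P_c$ agrees on $X$ with $\overline P$, except that each interior is ordered by $M_{e,c}$.*

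*Proof.* A *step* is a strict relation of a local order of color $c$. A sequence of steps $u_0<u_1<\dots<u_t$ is *reduced* if no two consecutive steps belong to a common local order. We show that a reduced sequence has $t\le5$.

Each $u_j$ with $0<j<t$ lies in two closures. It therefore belongs to a link $(a,b)$, and its two steps belong to the two pieces of that link. Suppose that both pieces are plain. Then the link has color $c$, since otherwise $u_j$ would be minimal in both local orders or maximal in both. By (ii), if $u_j=b$, then $u_{j-1}$ is not a link element, so $j=1$. Likewise, if $u_j=a$, then $j=t-1$.

Hence, if $t\ge6$, then $u_2$, $u_3$, and $u_4$ lie on links of depth $1$. One step at $u_3$ belongs to a crossing and the other to a plain piece. That plain piece has only one link of depth $1$, so its step joins the two elements of the link of $u_3$. By O2 this step also belongs to the local order of the crossing. The sequence is then not reduced, a contradiction.

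A shortest closed sequence of steps, traversed repeatedly, would give arbitrarily long reduced sequences. So $P_c$ is a partial order. Each of its relations is witnessed by a reduced sequence, and each step spans distance at most $2$. This proves C1.

For C2, a reduced sequence starting in $X$ uses only pieces within distance $11$ of $X$. Their local orders are of type (i), in which link elements are minimal or maximal. The sequence therefore has a single step. ∎

**Reversing the free pairs.** A *segment* consists of the links and plain pieces between two consecutive crossings of a wire. Its *middle* is the set of its elements of depth at least $13$. The *star* of a crossing is the set of elements at distance at most $24$ from it.

**Lemma 7.** *Contract every interior of $\overline P$ to one element. The resulting poset has dimension at most $2$ on each segment and at most $7$ on each star.*

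We now cover the free pairs by three overlapping sets of elements, in the spirit of Baker's shifting technique [Bak94].

**Lemma 8.** *If the crossing graph is $k$-colorable, then $\dim(P)\le k$.*

*Proof.* We choose each $L_c$ as a linear extension of $P_c$. Whatever the choice, the $L_c$ are linear extensions of $P$ by O1. They reverse all internal pairs by O1 and B2, and all guarded pairs by O3.

For the free pairs, we split the colors into three groups. In each group we prescribe $L_c$ on a subset of $P$ and complete it using Property 1.

*Colors $1,2$.* By C1, no element of depth at most $12$ is comparable in $P_c$ with an element of depth at least $25$. Let $L_1$ put all elements of the first kind before all elements of the second kind, and let $L_2$ do the opposite.

*Colors $3,4,5$.* By C1, there are no relations of $P_c$ between the middles of different segments. Let $L_3$ list the middles one after another, and let $L_4$ and $L_5$ list them in the opposite sequence. This reverses all pairs whose elements lie in different middles.

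The order inside each middle is still ours to choose. Only the color of its own wire occurs within distance $11$ of a middle, so C2 applies to at least two colors of this group. Assign to two such colors the two orders given by Lemma 7, expanding each contracted interior according to $M_{e,c}$. By C2 these are linear extensions of $P_c$ on the middle. For the remaining color, take any linear extension of $P_c$ on the middle.

A free pair $(u,v)$ does not lie in one interior, and it has $u\not<v$ in $\overline P$. So if it lies in this middle, one of the two assigned orders reverses it.

*Colors $6,\dots,k$.* Different stars are at distance at least $14$, so there are no relations of $P_c$ between them. Let $L_6$ list the stars one after another, and let the other colors of the group list them in the opposite sequence.

Only the two colors of its crossing occur within distance $11$ of a star. The group has at least nine colors, so C2 applies to at least seven of them. As before, assign to seven such colors the orders given by Lemma 7, and use any linear extension of $P_c$ on the star for the others. This reverses all free pairs whose elements lie in stars.

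Now take any free pair. If both elements have depth at least $13$, the second group reverses it. If both have depth at most $24$, the third group does. Otherwise one element has depth at most $12$ and the other at least $25$, and the first group reverses it. Hence $L_1,\dots,L_k$ is a realizer. ∎

## 5 NP-Completeness for Planar Posets ($k\ge14$)

**Theorem 1.** *For every fixed $k\ge14$, deciding whether a planar poset has dimension at most $k$ is NP-complete. This holds even if a planar diagram is given, the height is $O(k)$, and the cover graph has maximum degree at most nine.*

*Proof.* A realizer can be verified in polynomial time, so the problem is in NP. Given a wiring, we compute the wired poset $P$ and its diagram by Lemma 3. By Lemmas 4 and 8, $\dim(P)\le k$ if and only if the crossing graph is $k$-colorable. Lemma 1 completes the proof. ∎

An approximation within a factor smaller than $15/14$ would distinguish dimension at most $14$ from dimension at least $15$. This gives the following.

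**Corollary 1.** *It is NP-hard to approximate the dimension of planar posets within any factor smaller than $15/14$.*

## 6 Conclusion and Open Problems

We proved that computing the dimension is NP-hard for planar posets, and therefore also for posets with planar cover graphs. The hardness persists when the tested dimension, the height, and the degree are all bounded by constants. Several questions remain.

- What is the complexity for fixed $k$ with $3\le k\le13$? The bound $14$ comes only from our treatment of the free pairs, and we did not optimize it. The case $k=3$ is the most interesting one.
- Is the problem NP-hard for planar posets of height two?
- Our reduction separates dimension $k$ from dimension $k+1$. Can the dimension of a planar poset be approximated within an additive constant?

## A Additional Material for Section 2

*Proof of Lemma 1.* Membership in NP is clear. We reduce from $3$-colorability of planar graphs, which is NP-complete [GJS76].

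Every planar graph $G$ has a visibility representation, computable in polynomial time [TT86]. In it, the vertices are disjoint horizontal bars, and each edge is a vertical segment that joins the bars of its ends and meets no other bar.

Sweep the representation from left to right, keeping the current bars in a list from bottom to top. At each abscissa, do the following in order:

1. Insert the bars that start there.
2. For each edge drawn there, swap its two bars twice. They are consecutive in the list.
3. Delete the bars that end there.

The crossing graph of this wiring is $G$.

For $k>3$, first insert $k-3$ extra wires and keep them at the bottom of the list. After each insertion of a bar, move each extra wire to the top and back by swaps. The extra wires then cross one another and all bars, and no further pair of bars is swapped. The crossing graph is the join of $G$ and $K_{k-3}$, which is $k$-colorable if and only if $G$ is $3$-colorable. ∎

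## B Additional Material for Section 3

*Proof of Lemma 2.* Write $\bar\imath$ for the complement of $\{i\}$. The $k$ incomparable pairs $(\{i\},\bar\imath)$ mutually conflict. Each must be reversed, and each extension reverses at most one of them. With $k$ extensions, each pair is therefore reversed exactly once. The case $i=0$ is B1.

If $u\not\subseteq v$, choose $i\in u\setminus v$. Every $i$-order puts $v$ before $u$, which proves B2.

For B3, let $z_i=\{0,\dots,i-1\}$ and $w_i=\{i,\dots,k-1\}$, so that $x=z_1$ and $y=w_1$. Inclusion is generated by the following edges, for $1\le i\le k-2$:
$$z_i\to z_{i+1},\quad w_{i+1}\to w_i,\quad \{i\}\to z_{i+1},\quad \{i\}\to w_i,\quad z_i\to\bar\imath,\quad w_{i+1}\to\bar\imath .$$
With $t=k-i$, place $z_i$ at $(0,-t)$ and $w_i$ at $(0,t)$. For $1\le i\le k-2$, place $\{i\}$ at $(-t,\tfrac12-t)$ and $\bar\imath$ at $(t,t-\tfrac12)$. All edges rise.

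The edges to the left of the vertical axis are the non-vertical sides of the triangles with corners $w_i,\{i\},z_{i+1}$. Each of these triangles contains the next one, with $\{i+1\}$ in its interior, so these edges do not cross. The right half of the drawing is the reflection of the left half in the origin. ∎

*Proof of Lemma 3.* We first check the drawing of a crossing. All its edges rise. Consider the triangle with corners $g,r,r^*$.

- The points $h$ and $p$ lie on its side $gr^*$, and $s$ lies in its interior.
- The segments from $s$ to $h$, $p$, $r$, and $r^*$ do not cross, and $q$ subdivides the segment $ps$.
- The point $m$ lies inside the triangle $p,s,r^*$ and is joined to two points of its boundary.

The remaining edges form the reflection of this picture in the origin, on the other side of the line $rr^*$. So the drawing is planar. It lies in a rectangle that has $f_1$ below $e_1$ on its left side and $e_4$ below $f_3$ on its right side.

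Place the pieces of the $t$-th column along the vertical line with abscissa $t$. They occupy disjoint intervals, in the order of their wires, and each crossing is squeezed horizontally into a thin rectangle.

Between two consecutive columns, the links join terminals that appear in the same bottom-to-top order on both sides. If the rectangles are thin enough, the trapezoids spanned by these pairs of terminals are disjoint and meet the pieces only in the terminals.

For each link, put $a$ between the vertical sides of its trapezoid, close to the lower of $x,x'$ and slightly below it. Put $b$ between these sides, close to the higher of $y,y'$ and slightly above it. The four edges of the link then rise and run just outside the trapezoid. This gives a crossing-free rising drawing of $D$, so $D$ is acyclic.

Next, replace each channel by the diagram from B3. We map the diagram affinely, keeping horizontal lines horizontal, into a thin region around the channel with tips $x$ and $y$. The result is a crossing-free rising drawing of a digraph that generates $P$. All the small quantities involved can be chosen as rationals of polynomial bit length.

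Every chain of $P$ lies in a closure, which has $O(k)$ elements. The largest degree is attained at $r$ and $r^*$. Each has four unmarked edges, at most one link edge, and two edges in each of two blocks. ∎

## C Additional Material for Section 4

*Proof of Lemma 5.* Properties O1 and O2 are immediate for local orders of types (i) and (ii).

For type (iii), both words respect the fourteen unmarked edges. On a channel $e=(x,y)$ of color $c$ they induce $V(e)\,y\,x\,U(e)$, and on every other channel they induce $x\,I(e)\,y$. Together with the insertion rule for links, this gives O1 and O2.

We turn to O3. Every guarded pair lies in a closure. In the closure of a plain piece, a guarded pair $(u,v)$ has $u\in\{a,a',x\}\cup U(e)$ and $v\in V(e)\cup\{y,b,b'\}$. Order (ii) reverses all such pairs.

For crossings we prove the following claim.

> *Let $u,v$ be elements of a crossing, not in the same interior, with $u<v$ in $\overline P$. If $u$ precedes $v$ in both $W_F$ and $W_R$, then $u<v$ in $P$.*

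Extend the map $*$ by exchanging $e_1\leftrightarrow e_4$, $e_2\leftrightarrow e_3$, $f_1\leftrightarrow f_3$, and $U\leftrightarrow V$. It reverses $P$, $\overline P$, and both words, up to the order inside interiors. On the crossing, $\overline P$ is generated by the *spine*
$$m<q<I(e_2)<s<r<I(f_2)<r^*<s^*<I(e_3)<q^*<m^*,$$
by the relations
$$p<q,\qquad p<I(e_1)<r^*,\qquad g<I(f_1)<h<s,$$
and by their images under $*$.

Suppose that $v$ is in the last part of $W_F$. Then $u\in\{p,m,q\}$, and $u<v$ holds in $P$. The case in which $u$ is in the first part of $W_F$ is symmetric. Since $u$ precedes $v$, we may thus assume that both lie in the central part of $W_F$.

Since $u$ also precedes $v$ in $W_R$, either $u$ is in the first half of $W_R$ or $v$ is in the second half. By symmetry, assume the former. Three cases remain.

**Case 1: $u\in V(f_1)\cup V(e_2)\cup\{h,s\}$.** Then $u\le s$ in $P$. If $v\in\{h,s\}$, the claim holds. Otherwise $v>s$ in $\overline P$, so $v$ is one of $r,r^*,s^*,h^*,g^*,m^*$ or lies in $U(e_3)\cup U(e_4)\cup I(f_2)\cup I(f_3)$. All these elements are above $s$ in $P$, except those of $V(f_2)$ and $V(f_3)$. The exceptions precede $u$ in $W_R$, so $v$ is not among them.

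**Case 2: $u\in V(f_2)\cup V(e_1)\cup\{m,r^*\}$.** Then $u\le r^*$ in $P$. Neither $m$ nor an element of $V(e_1)$ outside the interior of $u$ is above $u$ in $\overline P$. Since $v$ follows $u$ in $W_F$, it is one of $r^*,s^*,h^*,g^*$ or lies in $U(e_3)\cup I(f_3)$. All these elements are at least $r^*$ in $P$, except those of $V(f_3)$. The exceptions come first in $W_R$, so $v$ is not among them.

**Case 3: $u\in V(f_3)\cup\{g^*\}$.** The only possibility is $u\in V(f_3)$ and $v=g^*$, and then $u<v$ in $P$.

This proves the claim. Now let $(u,v)$ be a guarded pair in the closure of a crossing. If $u$ is the element $a$ of a link, replace it by the end $x$ of its terminal. If $v$ is the element $b$ of a link, replace it by the end $y$ of its terminal.

The resulting pair $(u',v')$ does not lie in one interior. It satisfies $u'<v'$ in $\overline P$ but not in $P$. By the claim, $v'$ precedes $u'$ in one of the two words. By the insertion rule, $v$ precedes $u$ in the same word. ∎

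*Proof of Lemma 7.* Throughout, we work in $\overline P$ with contracted interiors.

Let a segment have links $(a_i,b_i)$ for $0\le i\le n$ and plain pieces $B_1,\dots,B_n$, where link $i$ lies between $B_i$ and $B_{i+1}$. Each $B_i$ is a chain. The other relations on the segment are
$$a_i<B_i,\,B_{i+1}<b_i\qquad\text{and}\qquad a_i<b_{i-1},\,b_i,\,b_{i+1},$$
whenever the indices exist. These are exactly the relations common to the two orders
$$a_0\,(a_1B_1b_0)\,(a_2B_2b_1)\cdots(a_nB_nb_{n-1})\,b_n,$$
$$a_n\,(a_{n-1}B_nb_n)\cdots(a_1B_2b_2)\,(a_0B_1b_1)\,b_0 .$$
So the segment has dimension at most $2$.

A star consists of a crossing and up to four *arms*, each an initial part of a segment. Number each arm so that $(a_0,b_0)$ is attached to the crossing. We call the restrictions of the two orders above the *outward* and the *inward* order of the arm.

The closure of the crossing is covered by five chains. One is the spine. The others are the chains $a<x<I(e)<y<b$ of the four terminals $e=(x,y)$, with $a$ and $b$ omitted if the terminal has no link. For each of these chains $C$, take a $C$-high extension of the star. These five extensions reverse every incomparable pair whose first element is in the closure.

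We choose the spine-high extension as follows. The arms without their elements $b_0$ form a down-set that contains no spine element. List these arms first, each in inward order, and continue with a spine-high extension of the rest. The result is spine-high, and it induces the inward order on each arm.

The last two extensions both begin with all the elements $a_0$, followed by the crossing. They then list what remains of the arms, one after another and each in outward order. The two extensions use opposite sequences of arms.

Let $(u,v)$ be an incomparable pair with $u$ outside the closure. If $v$ is in the crossing or in another arm, one of the last two extensions reverses the pair. If $v$ is in the same arm as $u$, the outward or the inward order reverses it. The seven extensions therefore realize the star. ∎
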